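# Strong global dimension and hereditary hearts for noetherian rings and silting objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alvares, Le Meur and Marcos computed the strong global dimension of a piecewise hereditary algebra over an algebraically closed field in terms of hereditary hearts. We prove their formula for all one-sided noetherian rings and all semilocal rings, without assuming that a hereditary heart exists. In particular, such a ring has finite strong global dimension if and only if its perfect complexes form the bounded derived category of a hereditary abelian category. More generally, we give an exact formula for silting subcategories, in which a correction term appears. We also extend their mutation theorem, and show that the formula fails for coherent rings.

## 1. Introduction

The *length* of a perfect complex is the least $b-a$ such that it is isomorphic to a complex of finitely generated projectives in degrees $a,\dots,b$. The *strong global dimension* $\operatorname{s.gl.dim}R$ of a ring $R$ is the supremum of the lengths of the indecomposable objects of $\operatorname{per}R=K^b(\operatorname{proj}R)$.

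### Known results

* Happel and Zacharia [HZ] proved that a finite-dimensional algebra over a field has finite strong global dimension if and only if it is piecewise hereditary.
* Alvares, Le Meur and Marcos [ALM, Theorem 1] treated piecewise hereditary, non-hereditary algebras $A$ over an algebraically closed field. They proved that $\operatorname{s.gl.dim}A=\ell+2$, where $\ell$ is minimal such that $A$ lies in $\ell+1$ consecutive shifts of a hereditary heart. They also identified $\ell$ with a minimal number of tilting mutations [ALM, Theorem 2]. Their proofs use Happel's classification of hereditary categories and Auslander–Reiten theory.
* Buchweitz and Flenner [BF] proved that a commutative noetherian ring has finite strong global dimension if and only if it is a finite product of fields and Dedekind domains.
* Šťovíček, Kerner and Trlifaj [SKT], extending [HRS], proved that a right noetherian ring is quasi-tilted if and only if it is almost hereditary. This concerns the case $\ell=0$.
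* Chen and Ringel [CR] characterised hereditary triangulated categories by the absence of certain paths.

### Definitions

Throughout, $\mathcal T$ is a nonzero, essentially small triangulated category. Subcategories are full and closed under isomorphisms, finite sums and direct summands. An object $S$ also stands for $\operatorname{add}S$. A subcategory *generates* $\mathcal T$ if it lies in no proper thick subcategory.

A *hereditary heart* is a subcategory $\mathcal H$ such that $\operatorname{Hom}(\mathcal H,\mathcal H[i])=0$ for $i<0$, and every object of $\mathcal T$ is a finite sum of objects of the $\mathcal H[i]$, $i\in\mathbb Z$. By [CR, Theorem 2.3], $\mathcal H$ is then the heart of a bounded t-structure, it is hereditary abelian, and
$$\operatorname{Hom}(\mathcal H,\mathcal H[i])=0\quad\text{for } i\ne0,1. \tag{1}$$
Moreover, $\mathcal T$ has a hereditary heart if and only if it is triangle equivalent to the bounded derived category of a hereditary abelian category ([CR] for algebraic $\mathcal T$, and [Hu] in general).

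The *width* of a subcategory $\mathcal G$ is
$$w(\mathcal G)=\inf\{\ell\ge0:\ \mathcal G\subseteq\mathcal H\vee\mathcal H[1]\vee\dots\vee\mathcal H[\ell]\text{ for some hereditary heart }\mathcal H\}.$$
Here $\vee$ denotes additive closure, and $\inf\emptyset=\infty$.

A generating subcategory $\mathcal S$ is *silting* if $\operatorname{Hom}(\mathcal S,\mathcal S[i])=0$ for $i>0$. It is *tilting* if this holds for all $i\ne0$. For silting $\mathcal S$ put
$$d(\mathcal S)=\sup\{j-i:\ \operatorname{Hom}(\mathcal S[i],X)\ne0\ne\operatorname{Hom}(X,\mathcal S[j])\text{ for some indecomposable }X\},$$
$$m(\mathcal S)=\sup\{r:\ \operatorname{Hom}(\mathcal S[r],\mathcal S)\ne0\}.$$
Thus $m(\mathcal S)\geq 0$, with equality exactly when $\mathcal S$ is tilting. For $R\in\operatorname{per}R$ one has $d(R)=\operatorname{s.gl.dim}R$ (see §6). We write $J$ for the Jacobson radical.

### New results

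**Theorem A.** *Let $\mathcal S$ be a silting subcategory of $\mathcal T$. Assume one of the following:*

* *(a) $\mathcal S$ is a Krull–Schmidt category;*
* *(b) $\mathcal S=\operatorname{add}S$, and $\Lambda/J(\Lambda)$ is right or left noetherian, where $\Lambda=\operatorname{End}(S)$.*

*Then, in $\mathbb N\cup\{\infty\}$,*
$$w(\mathcal S)=\max\{\,d(\mathcal S)-2,\ m(\mathcal S)\,\}.$$
*Moreover $m(\mathcal S)\le\max\{d(\mathcal S)-1,0\}$. Hence $w(\mathcal S)$ is finite if and only if $d(\mathcal S)$ is.*

No base field, Hom-finiteness, Serre duality or enhancement is assumed. For example, the theorem applies to perfect modules over a connective dg ring or ring spectrum with noetherian $\pi_0$. The proof gives an optimal heart explicitly.

**Theorem B.** *Let $R\neq0$ be a ring such that $R/J(R)$ is right or left noetherian. Then $\operatorname{s.gl.dim}R<\infty$ if and only if $\operatorname{per}R\simeq D^b(\mathcal H)$ for a hereditary abelian category $\mathcal H$, and*
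$$\max\{\operatorname{s.gl.dim}R,\,2\}=w(R)+2 .$$
*If $R$ is right noetherian, finiteness is also equivalent to $D^b(\operatorname{mod}R)\simeq D^b(\mathcal H)$ for a hereditary abelian $\mathcal H$. If $R$ is semiprime, then $\operatorname{s.gl.dim}R\in\{0,1,2,\infty\}$.*

Theorem B contains both [ALM, Theorem 1] and the Happel–Zacharia theorem, and its proof uses neither. To my knowledge, even the finiteness criterion is new for noncommutative noetherian rings, and the silting formula is new even over an algebraically closed field.

Theorem C in §7 extends [ALM, Theorem 2], and Corollary 7 is an analogue for t-structures. The examples in §8 show that neither the term $m(\mathcal S)$ nor the finiteness hypothesis can be dropped.

The main new tool is the separation theorem of §3. Its minimal counterexample argument is in the spirit of the treatment of almost hereditary algebras in [HRS]. Building long complexes from cones goes back to [HZ], and building hearts from paths to [CR].

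## 2. Preliminaries

Write $\alpha\#\beta$ for the natural (Hessenberg) sum of ordinals. It is the least ordinal greater than all $\alpha'\#\beta$ with $\alpha'<\alpha$ and all $\alpha\#\beta'$ with $\beta'<\beta$. It is commutative, associative and strictly increasing in each argument. On $\mathbb N$ it is ordinary addition.

A *size function* on $\mathcal T$ is an ordinal-valued function $\lambda$ on isomorphism classes such that:

* $\lambda(X)=0$ if and only if $X=0$;
* $\lambda(X\oplus Y)=\lambda(X)\#\lambda(Y)$;
* $\lambda(Y)\le\lambda(X)\#\lambda(Z)$ for every triangle $X\to Y\to Z\to X[1]$.

If a size function exists, then every object is a finite sum of indecomposables, by induction on $\lambda$. The decomposition need not be unique. In §§3–4 we prove the conclusions of Theorem A whenever $\mathcal T$ has a size function. In §5 we construct one under (a) or (b).

The next lemma is standard (compare [CR, Lemma 2.4]). We include the proof because endomorphism rings of indecomposables need not be local here.

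**Lemma 1.** *Let $X\xrightarrow{f}Y\xrightarrow{g}Z\xrightarrow{h}X[1]$ be a triangle with $X,Y$ indecomposable and $f\ne0$. Every nonzero summand $Z'$ of $Z$ satisfies $\operatorname{Hom}(Y,Z')\ne0\ne\operatorname{Hom}(Z',X[1])$.*

*Proof.* Let $\iota:Z'\to Z$ and $\pi:Z\to Z'$ satisfy $\pi\iota=1$. If $\pi g=0$, then $\pi$ factors through $h$, so $h\iota$ is a split monomorphism. Since $X[1]$ is indecomposable, $h\iota$ is invertible. Now $f[1]h=0$ gives $f=0$, a contradiction. Dually, if $h\iota=0$ then $\pi g$ is invertible, and $gf=0$ gives $f=0$. ∎

**Lemma 2.** *Suppose $\mathcal G\subseteq\mathcal H\vee\dots\vee\mathcal H[\ell]$ for a hereditary heart $\mathcal H$. If $X$ is indecomposable and $\operatorname{Hom}(\mathcal G[i],X)\ne0\ne\operatorname{Hom}(X,\mathcal G[j])$, then $-\ell\le j-i\le\ell+2$.*

*Proof.* Say $X\in\mathcal H[h]$. By (1), we have $i\le h\le i+\ell+1$ and $j-1\le h\le j+\ell$. ∎

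## 3. The separation theorem

A *path* is a sequence $X_0\to X_1\to\dots\to X_n$, $n\ge0$, of nonzero morphisms between indecomposables. Composites are allowed to vanish.

Call a pair of subcategories $(\mathcal A,\mathcal B)$ a *cover* if:

* both are closed under extensions;
* $\mathcal A[-1]\subseteq\mathcal A$ and $\mathcal B[1]\subseteq\mathcal B$;
* every indecomposable lies in $\mathcal A$ or in $\mathcal B$.

No orthogonality is required.

**Theorem 3.** *Suppose $\mathcal T$ has a size function $\lambda$, and let $(\mathcal A,\mathcal B)$ be a cover. There is no path from an object outside $\mathcal A$ to an object outside $\mathcal B$.*

*Proof.* **Step 1.** We show that $\operatorname{Hom}(X,Y)=0$ for all indecomposables $X\notin\mathcal A$ and $Y\notin\mathcal B$.

Suppose not, and choose a nonzero $f:X\to Y$ of this kind with $\lambda(X)\#\lambda(Y)$ minimal. Note that $X\in\mathcal B$ and $Y\in\mathcal A$. Decomposing the cone of $f$, we get a triangle
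$$X\xrightarrow{f}Y\xrightarrow{\ g=\binom{g_A}{g_B}\ }C_A\oplus C_B\to X[1],\qquad C_A\in\mathcal A,\quad C_B\in\mathcal B.$$
Complete $g_A$ and $g_B$ to triangles
$$E\xrightarrow{e}Y\xrightarrow{g_A}C_A\to E[1],\qquad E'\xrightarrow{e'}Y\xrightarrow{g_B}C_B\to E'[1].$$
Apply the octahedral axiom to $g$ followed by each of the two projections. This gives triangles
$$X\xrightarrow{x}E\to C_B\to X[1]\quad\text{with } ex=f, \tag{2}$$
$$X\to E'\xrightarrow{g_Ae'}C_A\to X[1]. \tag{3}$$
By (2), $E\ne0$ and $E\in\mathcal B$. Also $E\in\mathcal A$, since it is an extension of $Y$ by $C_A[-1]$.

Next apply the octahedral axiom to the composite $E\to E\oplus E'\xrightarrow{(e,e')}Y$. It shows that the cone of $(e,e')$ is isomorphic to the cone of $g_Ae':E'\to C_A$. By (3), this cone is $X[1]$. So there is a triangle
$$X\to E\oplus E'\to Y\to X[1]. \tag{4}$$

If $E'\in\mathcal A$, then (4) gives $X\in\mathcal A$, because $E$ and $Y[-1]$ lie in $\mathcal A$. If $E'\in\mathcal B$, then (4) gives $Y\in\mathcal B$, because $E$ and $X[1]$ lie in $\mathcal B$. Both conclusions are false.

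Fix a decomposition of $E'$ into indecomposables. It therefore has a term $X'\notin\mathcal A$ and a term $Y'\notin\mathcal B$. These are different terms, since $(\mathcal A,\mathcal B)$ is a cover. As $E\neq0$,
$$\lambda(X')\#\lambda(Y')<\lambda(E\oplus E')\le\lambda(X)\#\lambda(Y).$$
Hence $\lambda(X')<\lambda(X)$ or $\lambda(Y')<\lambda(Y)$.

In the first case, minimality gives $\operatorname{Hom}(X',Y)=0$. By (4), the inclusion $X'\to E\oplus E'$ factors through $X$. So $X'$ is a summand of $X$, and $X'\cong X$. This contradicts $\lambda(X')<\lambda(X)$.

In the second case, minimality gives $\operatorname{Hom}(X,Y')=0$. The projection $E\oplus E'\to Y'$ then factors through $Y$. So $Y'\cong Y$, again a contradiction.

**Step 2.** We exclude paths $X_0\to\dots\to X_n$ with $X_0\notin\mathcal A$ and $X_n\notin\mathcal B$. We use induction on $n$, for all covers at once. The case $n=0$ holds by definition. For $n\ge1$ put
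$$\mathcal A'=\{Z:\ \operatorname{Hom}(X,Z)=0\text{ for every indecomposable }X\notin\mathcal A\}.$$
This subcategory is closed under extensions. It is closed under $[-1]$, because $X\notin\mathcal A$ implies $X[1]\notin\mathcal A$. By Step 1 it contains every indecomposable outside $\mathcal B$. Thus $(\mathcal A',\mathcal B)$ is a cover.

Since $X_1\notin\mathcal A'$, the path $X_1\to\dots\to X_n$ contradicts the induction hypothesis. ∎

## 4. Computing the width

We first compute the width of an arbitrary generating subcategory.

**Theorem 4.** *Suppose $\mathcal T$ has a size function and $\mathcal G$ generates $\mathcal T$. Then $w(\mathcal G)$ equals*
$$c(\mathcal G)=\sup\{i-j:\ \operatorname{Hom}(\mathcal G[i],X)\ne0\ne\operatorname{Hom}(X,\mathcal G[j])\text{ for some indecomposable }X\}.$$

Note that $c$ involves $i-j$, whereas $d$ involves $j-i$.

*Proof.* Lemma 2 gives $c(\mathcal G)\le w(\mathcal G)$. Assume that $c=c(\mathcal G)$ is finite. Taking $X\in\mathcal G$ shows that $c\ge0$. By the definition of $c$, the subcategories
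$$\mathcal A=\{X:\operatorname{Hom}(\mathcal G[i],X)=0\ \ \forall i>c\},\qquad \mathcal B=\{X:\operatorname{Hom}(X,\mathcal G[j])=0\ \ \forall j\le0\}$$
form a cover. No nonzero object of $\mathcal G[i]$ with $i>c$ lies in $\mathcal A$, and no nonzero object of $\mathcal G$ lies in $\mathcal B$. Theorem 3 and shifting give:
$$\text{if there is a path from an object of }\mathcal G[i]\text{ to an object of }\mathcal G[j],\text{ then }i-j\le c. \tag{5}$$

For an indecomposable $X$ define
$$h(X)=\max\{i:\ \text{there is a path from an object of }\mathcal G[i]\text{ to }X\}.$$
Since $\mathcal G$ generates, $X$ receives a nonzero map from some $\mathcal G[i]$ and has a nonzero map to some $\mathcal G[j]$. So this set is nonempty, and it is bounded above by (5).

We have $h(X[1])=h(X)+1$, and $\operatorname{Hom}(X,Y)\ne0$ implies $h(X)\le h(Y)$. Therefore
$$\mathcal H=\operatorname{add}\{X\text{ indecomposable}:\ h(X)=0\} \tag{6}$$
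is a hereditary heart. By (5), every indecomposable $G\in\mathcal G$ satisfies $0\le h(G)\le c$. Hence $w(\mathcal G)\le c$. ∎

**Proposition 5.** *Suppose $\mathcal T$ has a size function. Then the conclusions of Theorem A hold for every silting subcategory $\mathcal S$ of $\mathcal T$.*

*Proof.* Write $w,c,d,m$ for the invariants of $\mathcal S$. Theorem 4 gives $w=c$. Lemma 2 gives $d-2\le w$. Taking $X\in\mathcal S$ in the definition of $c$ gives $m\le c$.

To prove $c\le\max\{d-2,m\}$, consider nonzero maps
$$P[r]\xrightarrow{u}X\xrightarrow{v}Q$$
between indecomposables, with $P,Q\in\mathcal S$ and $r>m$. It suffices to show that $d\ge r+2$.

Since $r>m$, we have $vu=0$, so $v$ factors through the cone of $u$. Some indecomposable summand $N$ of that cone therefore has a nonzero map $v':N\to Q$. By Lemma 1 applied to $u$, there is also a nonzero map $t:N\to P[r+1]$. Form a triangle
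$$Q[-1]\to Z\xrightarrow{z}N\xrightarrow{v'}Q.$$
We have $\operatorname{Hom}(Q,P[r+1])=0$ because $\mathcal S$ is silting. So $t$ does not factor through $v'$, which means $tz\ne0$. Hence some indecomposable summand $Z'$ of $Z$ satisfies $\operatorname{Hom}(Z',P[r+1])\ne0$. By Lemma 1 applied to $v'$, also $\operatorname{Hom}(Q[-1],Z')\ne0$. Thus $d\ge r+2$, and the formula for $w$ follows.

Finally, let $f:P[r]\to Q$ be nonzero, with $r\ge1$ and $P,Q\in\mathcal S$ indecomposable. It is not invertible, since $\operatorname{Hom}(Q,P[r])=0$. By Lemma 1, an indecomposable summand $C$ of its cone satisfies $\operatorname{Hom}(Q,C)\ne0\ne\operatorname{Hom}(C,P[r+1])$. So $r\le d-1$. ∎

## 5. Existence of size functions

Let $\mathcal N$ be an abelian category in which every object is noetherian. We use the ordinal length of Gulliksen [G] (see also [Br]), defined by noetherian recursion:
$$|N|=\sup\{\,|N/L|+1:\ 0\ne L\subseteq N\,\},\qquad |0|=0.$$
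Proper quotients have strictly smaller length. For $N'\subseteq N$, and for any $M$, we have
$$|N'|\le|N|\le|N'|\,\#\,|N/N'|,\qquad |M\oplus N|=|M|\,\#\,|N|. \tag{7}$$

Here is a proof of (7). If $\varphi$ is a strictly order-reversing function from the subobjects of an object $K$ to the ordinals, noetherian induction gives $|K/L|\le\varphi(L)$. For the first inequality, take $K=N'$ and $\varphi(L)=|N/L|$. For the second, take $K=N$ and
$$\varphi(L)=|N'/(L\cap N')|\ \#\ |N/(L+N')|.$$
It remains to prove $|M\oplus N|\ge|M|\#|N|$, which we do by induction on $|M|\#|N|$. For $\alpha<|M|$ choose $L\ne0$ with $|M/L|\ge\alpha$. Then $|M\oplus N|>|M/L\oplus N|\ge\alpha\#|N|$. The symmetric statement and the definition of $\#$ finish the proof.

**Lemma 6.** *Let $F:\mathcal T\to\mathcal N$ be a homological functor. Suppose that for each $X\ne0$ the set $\{i:F(X[i])\ne0\}$ is finite and nonempty. Then the natural sum $\lambda(X)$ of the ordinals $|F(X[i])|$, $i\in\mathbb Z$, is a size function.*

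*Proof.* By (7), $|\cdot|$ is additive on direct sums, and exactness of $N_1\to N_2\to N_3$ implies $|N_2|\le|N_1|\#|N_3|$. ∎

Let $\mathcal S$ be silting. Let $\mathcal T_{\ge a}$ be the smallest extension-closed subcategory containing all $\mathcal S[i]$ with $i\ge a$. We use two published facts.

* **(W1)** Every object lies in some $\mathcal T_{\ge a}$, and only $0$ lies in all of them. Every $X\in\mathcal T_{\ge0}$ fits in a triangle $X_1\to S_0\to X\to X_1[1]$ with $S_0\in\mathcal S$ and $X_1\in\mathcal T_{\ge0}$. This holds because $\mathcal S$ is the heart of a bounded weight structure; see [B1, §4.3], [AI, §2] and [B2, §1.2].
* **(W2)** Every additive functor from $\mathcal S$ to an abelian category extends to a homological functor on $\mathcal T$ that vanishes on $\mathcal S[i]$ for $i\ne0$ [B2, §2.1].

For $R\in\operatorname{per}R$ both facts are elementary. Use brutal truncation for (W1). For (W2), apply the functor termwise and take $H^0$.

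**Proof of Theorem A.** By Proposition 5, it suffices to construct a size function. A size function on $\mathcal T^{\rm op}$ is also one on $\mathcal T$. So in case (b) we may assume that $\Lambda/J(\Lambda)$ is right noetherian.

We choose an additive functor $F$ from $\mathcal S$ to a noetherian abelian category such that
$$F(u)\text{ is an epimorphism}\ \Longrightarrow\ u\text{ is a split epimorphism}. \tag{8}$$
In case (a), take the projection $\mathcal S\to\mathcal S/\operatorname{rad}\mathcal S$. Its target is semisimple with objects of finite length. The projection is full and reflects isomorphisms, which gives (8).

In case (b), take $F=\operatorname{Hom}(S,-)\otimes_\Lambda\Lambda/J(\Lambda)$. Then (8) follows from Nakayama's lemma and the full faithfulness of $\operatorname{Hom}(S,-):\mathcal S\to\operatorname{proj}\Lambda$.

Extend $F$ to $\mathcal T$ by (W2). It vanishes on $\mathcal T_{\ge1}$. The objects $X$ with $F(X[i])=0$ for almost all $i$ form a thick subcategory containing $\mathcal S$, so every object has this property.

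Let $X\ne0$. After shifting, $X\in\mathcal T_{\ge0}$ and $X\notin\mathcal T_{\ge1}$. Applying (W1) twice gives triangles
$$X_1\to S_0\xrightarrow{p}X\to X_1[1],\qquad X_2\to S_1\to X_1\to X_2[1].$$
Let $u$ be the composite $S_1\to X_1\to S_0$, so that $pu=0$.

Suppose $F(X)=0$. Since also $F(X_2[1])=0$, the map $F(u)$ is an epimorphism. By (8), $u$ is a split epimorphism, so $p=0$. Then $X$ is a summand of $X_1[1]\in\mathcal T_{\ge1}$, a contradiction. Hence $F(X)\ne0$, and Lemma 6 applies. ∎

## 6. Rings and t-structures

**Proof of Theorem B.** Represent a nonzero perfect complex $X$ in homological degrees $a,\dots,b$, with $b-a$ minimal. Then $\operatorname{Hom}(R[a],X)=H_a(X)\ne0$. Otherwise the last differential would be a split epimorphism, and the complex could be shortened. Dually, $\operatorname{Hom}(X,R[b])\ne0$. Also $\operatorname{Hom}(R[i],X)=0$ for $i<a$, and $\operatorname{Hom}(X,R[j])=0$ for $j>b$.

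Hence $d(R)=\operatorname{s.gl.dim}R$. Since $m(R)=0$, Theorem A gives the formula. It also gives the first equivalence, because a single object has finite width exactly when a hereditary heart exists.

Now let $R$ be right noetherian. It suffices to show that each of the two conditions in question implies $D^b(\operatorname{mod}R)=\operatorname{per}R$.

Suppose $d=\operatorname{s.gl.dim}R$ is finite. As in [BF, Remark 1.2], cut off a resolution of a finitely generated module $M$ by finitely generated projectives after degree $d+1$. The result has homology only in degrees $0$ and $d+1$. Decompose it into indecomposables. The terms with $H_0\ne0$ have length at most $d$, so they have no other homology. Their sum is $M$, which is therefore perfect.

Suppose instead that $D^b(\operatorname{mod}R)$ has a hereditary heart $\mathcal H$, with $R\in\mathcal H\vee\dots\vee\mathcal H[\ell]$. Every indecomposable module receives a nonzero map from $R$, so it lies in $\mathcal H[h]$ for some $0\le h\le\ell+1$. By (1), $\operatorname{Ext}^{\ell+3}$ vanishes on $\operatorname{mod}R$. So every finitely generated module is perfect.

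Finally, let $R$ be semiprime, with a hereditary heart $\mathcal H\subseteq\operatorname{per}R$. Write $1=\sum\varepsilon_i$ with finitely many orthogonal idempotents such that $\varepsilon_iR\in\mathcal H[i]$. Then $\varepsilon_jR\varepsilon_i=0$ for $j<i$. So $\bigoplus_{j>i}\varepsilon_jR\varepsilon_i$ is a nilpotent ideal, and hence zero. Thus the $\varepsilon_i$ are central, and each indecomposable complex lives over a single factor $\varepsilon_iR$. Lemma 2, with $\mathcal G=\operatorname{add}\varepsilon_iR$ and $\ell=0$, bounds its length by $2$. ∎

Given a bounded t-structure, the *amplitude* of an object $X\neq0$ is the difference between the largest and smallest degrees in which $X$ has nonzero cohomology.

**Corollary 7.** *Let $\mathcal N$ be the heart of a bounded t-structure on $\mathcal T$, and suppose $\mathcal N$ is noetherian. Then $w(\mathcal N)$ is the supremum of the amplitudes of the indecomposable objects of $\mathcal T$.*

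*Proof.* Lemma 6 applies to $H^0:\mathcal T\to\mathcal N$. Let $-b\le-a$ be the extreme degrees of the cohomology of $X$. By truncation, $b$ is the largest $i$ with $\operatorname{Hom}(\mathcal N[i],X)\ne0$, and $a$ is the smallest $j$ with $\operatorname{Hom}(X,\mathcal N[j])\ne0$. Now apply Theorem 4. ∎

For modules over finite-dimensional algebras, the resulting finiteness criterion is due to Zhang and Han [ZH].

## 7. Mutations

Let $S=S'\oplus S''$ be silting. Let $N\to M\to S''\to N[1]$ be a triangle in which $M\to S''$ is a right $\operatorname{add}S'$-approximation. The *right mutation* $S'\oplus N$ is silting. It is tilting if $S$ is tilting and $\operatorname{Hom}(S'',S')=0$, in which case it is called a *tilting mutation*. See [AI, Theorems 2.31 and 2.32] and [ALM, §3.1].

Write $\mathcal X*\mathcal Y$ for the class of middle terms of triangles $X\to E\to Y\to X[1]$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. Call two silting objects $S,\widetilde S$ *neighbours* if, possibly after interchanging them,
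$$\widetilde S\in\operatorname{add}(S[-1]*S)\quad\text{and}\quad S\in\operatorname{add}(\widetilde S*\widetilde S[1]).$$
Every mutation of $S$ is a neighbour of $S$. A classical tilting module over a ring $R$ is a neighbour of $R$.

**Theorem C.** *Let $S$ be a silting object with $d(S)<\infty$. Suppose that $\operatorname{Hom}(S,X)$ is a noetherian right $\operatorname{End}(S)$-module for every $X\in\mathcal T$. Put $w=\max\{d(S)-2,m(S)\}$.*

1. *There is a sequence $S=S^{(w)},S^{(w-1)},\dots,S^{(0)}$ of successive right mutations with $w(S^{(j)})=j$ for all $j$.*
2. *No chain of fewer than $w$ steps between neighbours joins $S$ to an object of a hereditary heart.*
3. *If $S$ is tilting and $d(S)\ge2$, the sequence in part 1 can be chosen to consist of tilting mutations, with $d(S^{(j)})=j+2$ for all $j$.*

The noetherian hypothesis holds for $R\in\operatorname{per}R$ whenever $R$ is right noetherian. It also holds whenever $\mathcal T$ is Hom-finite over a commutative noetherian ring.

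*Proof.* The ring $\Lambda=\operatorname{End}(S)$ is right noetherian. So $\mathcal T$ has a size function by §5, and the results of §4 apply to every silting object of $\mathcal T$. In particular $w(S)=w$.

Let $\widetilde S\in\operatorname{add}(S[-1]*S)$. If $\operatorname{Hom}(\widetilde S[i],X)\ne0$, then $\operatorname{Hom}(S[i'],X)\ne0$ for some $i'\in\{i-1,i\}$. The same holds for maps out of $X$. Hence $c(\widetilde S)\le c(S)+1$ and $d(\widetilde S)\le d(S)+1$. The other condition on neighbours gives the same inequalities with the roles reversed. By Theorem 4, the width and $d$ therefore change by at most one between neighbours. This proves part 2.

For each idempotent $e\in\Lambda$, the $e\Lambda e$-module $\operatorname{Hom}(S,X)e$ is noetherian. Indeed, $L\mapsto L\Lambda$ embeds its poset of submodules into that of $\operatorname{Hom}(S,X)$. So right $\operatorname{add}S'$-approximations exist for every summand $S'$ of $S$.

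Choose a hereditary heart $\mathcal H$ with $S=S_0\oplus\dots\oplus S_w$ and $S_i\in\mathcal H[i]$. Starting from $N_w=S_w$, we construct silting objects
$$S^{(j)}=S_0\oplus\dots\oplus S_{j-1}\oplus N_j,\qquad N_j\in\mathcal H[j].$$
For $j\ge1$, take a triangle $N\to M\to N_j\to N[1]$ in which $M\to N_j$ is a right $\operatorname{add}S_{j-1}$-approximation. By (1), this map is also a right $\operatorname{add}(S_0\oplus\dots\oplus S_{j-1})$-approximation. The object $N$ is an extension of $M$ by $N_j[-1]$, so it lies in $\mathcal H[j-1]$. Put $N_{j-1}=S_{j-1}\oplus N$. Then $S^{(j-1)}$ is a right mutation of $S^{(j)}$.

By construction $w(S^{(j)})\le j$. Equality holds because the width starts at $w$ and drops by at most one at each step. This proves part 1.

Since $\operatorname{Hom}(N_j,S_i)=0$ for $i<j$, all these steps are tilting mutations if $S$ is tilting. Proposition 5 then gives $d(S^{(j)})=j+2$ for $j\ge1$, and $d(S^{(0)})\le2$. If $w\geq1$, then $d(S^{(0)})\ge d(S^{(1)})-1=2$. If $w=0$, then $d(S^{(0)})\ge2$ by hypothesis. This proves part 3. ∎

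## 8. Examples and sharpness

**The term $m(\mathcal S)$ is necessary.** Let $P_1\subset P_2$ be the indecomposable projectives over a path algebra of type $A_2$. For $r\ge1$, the object $S=P_1\oplus P_2[r]$ is silting, with $m(S)=w(S)=r$. Up to shift, the indecomposables are $P_1$, $P_2$ and $P_2/P_1$. They contribute $0$, $0$ and $r+1$ to $d(S)$. So $d(S)=w(S)+1$, and the equality $d=w+2$ of [ALM] fails for silting objects.

**Every value $d\ge2$ occurs for non-artinian noetherian rings.** Fix a prime $p$ and $n\ge1$. Let $\Gamma\subset M_{n+1}(\mathbb Z)$ be the hereditary order of matrices that are upper triangular modulo $p$. Its rows give a chain of projective modules
$$P_1\supset\dots\supset P_{n+1}\supset P_{n+2}:=pP_1$$
with simple quotients $L_i=P_i/P_{i+1}$. These resolutions show, for $1\le i,j\le n+1$, that:

* $\operatorname{Hom}(P_1,L_j)\ne0$ exactly when $j=1$;
* $\operatorname{Ext}^1(L_i,L_j)\ne0$ exactly when $j\equiv i+1 \pmod{n+1}$;
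* $\operatorname{Ext}^1(L_i,P_1)\ne0$ exactly when $i=n+1$.

Hence $T=P_1\oplus L_1\oplus L_2[1]\oplus\dots\oplus L_n[n-1]$ is tilting in $\operatorname{per}\Gamma$, of width at most $n-1$. The object $X=L_{n+1}[n]$ satisfies $\operatorname{Hom}(T,X)\ne0\ne\operatorname{Hom}(X,T[n+1])$. So $d(T)=n+1$ by Lemma 2. By Rickard's theorem there is an equivalence $\operatorname{per}\Gamma\simeq\operatorname{per}\operatorname{End}(T)$ sending $T$ to $\operatorname{End}(T)$. Thus the module-finite $\mathbb Z$-algebra $\operatorname{End}(T)$ has strong global dimension $n+1$.

**Theorem B fails for coherent rings.** Let $A$ be a finite-dimensional $k$-algebra with $\operatorname{s.gl.dim}A=3$, such as the linearly oriented path algebra of type $A_4$ modulo the square of its radical. Let $R\subset A^{\mathbb N}$ be the ring of sequences that are eventually equal to a constant scalar. Let $e_n$ be the coordinate idempotents. The ring $R$ is the increasing union of the artinian subrings $R_n=A^n\times k$, and it is flat over each of them. So it is coherent.

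Every perfect complex over $R$ is induced from some $R_n$. It is therefore a finite sum of complexes over the factors $e_iR\cong A$ and of shifts of $(1-e_1-\dots-e_n)R$. Hence every perfect complex is a finite sum of complexes of length at most $3$, and $\operatorname{s.gl.dim}R=3$.

Suppose $\operatorname{per}R$ had a hereditary heart $\mathcal H$. Write $1=\sum\varepsilon_j$ with finitely many orthogonal idempotents such that $\varepsilon_jR\in\mathcal H[j]$. One of the sequences $\varepsilon_j$ is eventually $1$. For that $j$ and large $n$, we get $e_nR\in\mathcal H[j]$. Lemma 2, with $\mathcal G=\operatorname{add}e_nR$ and $\ell=0$, now gives $\operatorname{s.gl.dim}A\le2$, a contradiction.
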